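\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,noend,ruled,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\renewcommand{\algorithmcfname}{MECHANISM}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rk}}

\title{Clock Auctions with Optimal Consumer Surplus Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the optimal social welfare a (deferred-acceptance) clock auction can leave to the bidders as consumer surplus, a problem also known as combinatorial pen testing. With $n$ bidders, two losses are known to be unavoidable. Any truthful mechanism can lose a factor of $\Omega(\log n)$ to payments, and any clock auction can lose a factor of $\Omega(\log n/\log\log n)$ in welfare alone. For general downward-closed constraints, earlier results guarantee only the product of these factors, and only for independent values with known distributions.

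We show that the two losses do not multiply. Our main result is a prior-free randomized clock auction whose consumer surplus is a $(1+\ln\chi)$-approximation of the optimal welfare, where $\chi\le n$ is the fractional number of feasible sets needed to cover the bidders. As a function of $\chi$, this is exactly optimal, even among sealed-bid mechanisms that know the prior. As a function of $n$, it is optimal up to an additive $0.43$. We also turn any $\alpha$-approximation algorithm for welfare into a polynomial-time clock auction with ratio $(1+\epsilon)\alpha(1+\ln n)$. Finally, we prove a stronger, bidder-specific guarantee, in which each value is discounted only logarithmically in the bidder's predicted probability of being served.
\end{abstract}

\section{Introduction}

Many services are rationed by a planner who has no use for payments. The planner faces a set $N$ of $n$ bidders, each with a private value $v_i$, and a downward-closed family $\F\subseteq 2^N$ of sets that can be served together. Payments may take the form of time in a queue or wasted computation, or the planner may simply act on behalf of the bidders. The natural objective is then the \emph{consumer surplus}: the value of the served bidders minus what they pay. The standard benchmark is the optimal social welfare, $\OPT=\max_{S\in\F}\sum_{i\in S}v_i$, which is the surplus that a planner who knew the values could deliver.

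Prices are the only tool for identifying valuable bidders, and they count against this objective. Hartline and Roughgarden~\cite{HR08} showed that, even for a single item, truthful mechanisms must therefore lose a factor of $\Theta(\log n)$.

A second loss arises if the mechanism must be a \emph{clock auction}~\cite{MS20}. Such an auction only raises personalized prices, and a bidder who declines her price is lost for good. Clock auctions are obviously strategyproof~\cite{Li17} and weakly group-strategyproof, and the winners never disclose their values. However, they gather information destructively. Afshinmehr et al.~\cite{AAA26} recently proved that the optimal welfare approximation of randomized clock auctions is $\Theta(\log n/\log\log n)$, even with a known i.i.d.\ prior.

Ganesh and Hartline~\cite{GH23} studied the two restrictions together, and observed that the resulting problem is a combinatorial version of the \emph{pen testing} problem of Qiao and Valiant~\cite{QV23}. There, one selects a feasible set of pens with as much ink left as possible, and the only way to test a pen is to spend its ink. For independent values with known distributions, they converted welfare guarantees of clock auctions into consumer surplus guarantees at the cost of a factor of $(1+o(1))\ln n$. This gives tight logarithmic bounds for matroid and knapsack constraints. For general constraints, combining it with~\cite{AAA26} gives $O(\log^2 n/\log\log n)$, and the lower bound of~\cite{AAA26} shows that no better welfare guarantee is available to plug in. The known lower bound for consumer surplus is only $\Omega(\log n)$. This leaves open whether the two losses multiply. Without a prior, we are not aware of any earlier polylogarithmic guarantee for clock auctions under general constraints.

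\subsection{Our Results}

Our first main result closes this gap and removes the need for a prior. Let $\chi\le n$ be the fractional number of feasible sets needed to cover $N$. We give a randomized clock auction whose expected consumer surplus is at least $\OPT/(1+\ln\chi)$ on every value profile (Theorem~\ref{thm:main}). No truthful mechanism has a better guarantee as a function of $\chi$. Hence, unlike for welfare, the clock format has no worst-case cost for consumer surplus. The bound is often independent of $n$. For example, if bidders conflict according to a graph of maximum degree $D$, then $\chi\le D+1$.

For two large classes, the auction is also optimal or nearly optimal constraint by constraint (Theorem~\ref{thm:lower}). For the independent sets of any perfect graph, which include bipartite matchings and interval scheduling, a variant with a different normalization attains exactly the best possible ratio. For any matroid, the ratio is within an additive $0.43$ of the best possible. We do not claim this for every individual constraint. We also show that personalized prices are essential, since clock auctions that charge a common price can lose $\Omega(\log^2 n)$ (Theorem~\ref{thm:uniform}), and that our auction can be run in polynomial time using any welfare approximation algorithm as a black box (Theorem~\ref{thm:poly}).

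Our second main result uses advice in the form of a lottery over feasible sets. If the lottery serves bidder $i$ with probability $a_i$, then our auction competes with every feasible set after discounting each $v_i$ by $2\max\{1,\ln(1/a_i)\}$ (Theorem~\ref{thm:advice}).

Both auctions bear a resemblance to the learning-augmented clock auctions of Gkatzelis, Schoepflin, and Tan~\cite{GST25}. Their auctions alternate between price increases that put welfare at risk and phases that secure enough revenue to cover it. When an exit breaks the covering condition, the price of the remaining bidders is multiplied by just enough to restore it, and the analysis bounds the product of these multipliers. Revenue is of no use for our objective, and in our auctions the roles of price and quantity are reversed. What we secure is a \emph{probability of service} for the active bidders, by stopping the auction at random. Linear programming duality identifies the price increases that this probability covers. After each exit we multiply the probability by just enough to cover another increase, and the product of the multipliers is at most $\chi$.

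\subsection{Related Work}

\paragraph{Clock auctions.}
The welfare analysis of clock auctions was initiated by D\"utting et al.~\cite{DGR17}. Christodoulou et al.~\cite{CGS22} gave a deterministic $O(\log n)$-approximation. Feldman et al.~\cite{FGGS25} obtained $O(\log\log k)$ for $k$ maximal feasible sets, using priors or randomization, and the tight bounds are due to~\cite{AAA26}. Multiple levels of service were studied in~\cite{GMR17}. These welfare analyses, like that of~\cite{GST25}, allow the winners to pay their entire values.

\paragraph{Consumer surplus and pen testing.}
The papers closest to ours are~\cite{HR08,GH23}. For identical units, Hartline and Roughgarden~\cite{HR08} obtain a prior-free logarithmic guarantee by running a lottery among a random number of the highest bidders. Our auction generalizes this use of a randomly timed lottery, and for one item and two bidders it becomes their mixture of a lottery and a second-price auction. Qiao and Valiant~\cite{QV23} give logarithmic guarantees for choosing one pen online. Fotakis et al.~\cite{FTTZ16} and Ezra et al.~\cite{ESS25} treat multi-parameter settings with sealed-bid mechanisms, which use the values of the winners and so do not apply to pen testing.

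\paragraph{Techniques.}
Computing lotteries from approximation algorithms goes back to Carr and Vempala~\cite{CV02} and, in mechanism design, to Lavi and Swamy~\cite{LS11}. We use a standard multiplicative-weights version~\cite{AHK12}. Growing a fractional solution multiplicatively is also familiar from online covering~\cite{AAABN09}.

\section{Preliminaries}

The family $\F$ is public and downward-closed. We discard bidders who belong to no feasible set, so every singleton is feasible. Values are nonnegative. For a vector $w$ we write $w(S)=\sum_{i\in S}w_i$, and $w|_A$ denotes $w$ with the coordinates outside $A$ set to zero. We let $H_m=\sum_{j=1}^m 1/j$. Recall that $H_m>\ln m+\gamma$, where $\gamma>0.57$ is Euler's constant.

A clock auction starts with all bidders active and all prices $p_i$ equal to zero. Based only on $\F$, its random choices, and the exits so far, it raises the prices of active bidders. A bidder exits permanently when her rising price reaches her value. The auction may also reject a bidder, which amounts to offering an infinite price. In the end it serves a feasible set $S$ of active bidders at their current prices, and its consumer surplus is
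\[
\CS=\sum_{i\in S}(v_i-p_i).
\]
We use continuous clocks, and show in Section~\ref{sec:poly} that discrete offers suffice. Fixing the random choices leaves a deterministic clock auction, so the incentive properties above hold for every realization. In pen testing, $v_i$ is the initial ink in pen $i$ and $p_i$ is the ink spent testing it.

A mechanism has \emph{ratio} $\rho$ for $\F$ if $\E[\CS]\ge\OPT/\rho$ on every value profile. Randomization is necessary for a finite ratio. Indeed, with one item and $v_2=1$, a deterministic truthful mechanism with finite ratio must serve bidder~1 above some finite threshold, and its surplus vanishes as $v_1$ approaches that threshold from above.

\paragraph{Fractional covers.}
For $x\in\mathbb{R}_{\ge0}^N$, define
\begin{align}
\|x\|&=\min\Big\{\sum_{S\in\F}z_S:\ z\ge0,\ \sum_{S\ni i}z_S\ge x_i\text{ for all }i\Big\}\notag\\
&=\max\big\{w\cdot x:\ w\ge0,\ w(S)\le1\text{ for all }S\in\F\big\}.\label{eq:lp}
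\end{align}
The two expressions agree by linear programming duality. The function $\|\cdot\|$ is continuous and monotone. We have $\|x\|\le 1$ exactly when some \emph{lottery}, i.e., a distribution over feasible sets, serves each $i$ with probability at least $x_i$. For a nonempty set $A$, let $\chi(A)=\|\mathbf 1|_A\|$, so that $1\le\chi(A)\le|A|$. We write $\chi=\chi(N)$.

\paragraph{Certificates.}
An \emph{$\alpha$-certificate} for a nonempty set $A$ is a triple $(\sigma,\mu,w)$ with $\sigma\in(0,1]$ such that:
\begin{itemize}
\item[(C1)] $\mu$ is a lottery over feasible subsets of $A$ that serves each $i\in A$ with probability at least $\sigma$;
\item[(C2)] $w\ge 0$ is a nonzero vector supported on $A$, and $w(S)\le\alpha\sigma\, w(A)$ for all $S\in\F$.
\end{itemize}

\begin{observation}\label{obs:cert}
Every nonempty set $A$ has a $1$-certificate with $\sigma=1/\chi(A)$.
\end{observation}
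\begin{proof}
Take optimal solutions $z$ and $w$ in~\eqref{eq:lp} for $x=\mathbf 1|_A$, with $w$ supported on $A$. Let $\mu$ draw $S$ with probability $z_S/\chi(A)$ and output $S\cap A$. This gives (C1). Since $w(A)=\chi(A)$, we have $w(S)\le1=\sigma w(A)$ for all $S\in\F$, which is (C2).
\end{proof}

\section{Clock Auctions Achieving the Optimal Ratio}\label{sec:main}

In this section we present our prior-free auction. It is useful to first consider two extremes. Running the best lottery at price zero wastes nothing on payments, but only guarantees ratio $\chi$. Raising prices until the active set is feasible may leave no surplus at all. Our auction moves from the first extreme toward the second, and stops at a random point along the way.

\begin{theorem}\label{thm:main}
For any downward-closed $\F$, Mechanism~\ref{mech:main} with the certificates of Observation~\ref{obs:cert} and $K=1+\ln\chi$ has ratio $1+\ln\chi\le1+\ln n$. If $\chi(A)$ is an integer for every nonempty $A\subseteq N$, then with $K=H_\chi$ it has ratio $H_\chi$.
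\end{theorem}

The mechanism, called \textsc{CoverThenPush}, maintains a number $y$ with the following meaning: over the random choices, the stopping opportunities so far serve each currently active bidder with probability at least $y/K$. Every round begins by computing a certificate $(\sigma,\mu,w)$ for the active set. In the \emph{cover} phase, the auction stops and runs the lottery $\mu$ with just enough probability to bring $y$ up to $\sigma$. If it does not stop, then in the \emph{push} phase it raises each price $p_i$ at rate $w_i$ until somebody exits.\footnote{Once the active set is feasible, one may as well serve it. This can only increase the surplus, and the analysis does not need it.}

\begin{algorithm}[ht]
\KwIn{A feasibility constraint $\F$ and a parameter $K$}
$A\gets N$, $p\gets\mathbf 0$, $y\gets0$, $\Lambda\gets0$\;
Draw $Z$ uniformly from $(0,K]$\;
\While{$A\ne\emptyset$}{
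  Compute a certificate $(\sigma,\mu,w)$ for $A$ by a fixed deterministic rule\;
  \If{$\sigma>y$}{
    $\Lambda\gets\Lambda+1-y/\sigma$, and then $y\gets\sigma$ \tcp*{Cover}
  }
  \If{$Z\le\Lambda$}{
    Draw $S$ from $\mu$, reject $A\setminus S$, and \Return $S$, $p$\;
  }
  Raise every $p_i$ at rate $w_i$ until some bidder exits \tcp*{Push}
  Remove the exiting bidders from $A$\;
}
\Return $\emptyset$, $p$\;
\caption{\textsc{CoverThenPush}}\label{mech:main}
\end{algorithm}

Fix a value profile. The \emph{full run} is the execution in which the stopping test is ignored. It is deterministic, it lasts $T\le n$ rounds, and every bidder exits during it. Every actual execution follows the full run until it stops.

For round $t$ of the full run, let $A_t$ and $p^t$ be the active set and the prices at its start, and let $(\sigma_t,\mu_t,w^t)$ be its certificate. Let $\Delta_t\ge0$ be the duration of its push phase. Define
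\[
y_0=0,\qquad y_t=\max\{y_{t-1},\sigma_t\},\qquad \lambda_t=1-\frac{y_{t-1}}{y_t},
\]
so that round $t$ adds $\lambda_t$ to $\Lambda$. Since each bidder exits at her value and $w^u$ is supported on $A_u$,
\begin{equation}\label{eq:residual}
v_i-p_i^t=\sum_{u=t}^T\Delta_u w_i^u\qquad\text{for all $t$ and all }i\in A_t.
\end{equation}
In words, the surplus from serving a bidder now is the total price increase that she would still tolerate in the full run.

\subsubsection*{Probability Argument.}
We first check that the cover phases never ask for more stopping probability than is available, whatever the order of the exits.

\begin{lemma}\label{lem:budget}
We have $\sum_{t=1}^T\lambda_t\le1+\ln(1/\sigma_1)$. If every $1/\sigma_t$ is an integer, then $\sum_{t=1}^T\lambda_t\le H_{1/\sigma_1}$.
\end{lemma}
\begin{proof}
We have $\lambda_1=1$. For $t\ge2$, the inequality $1-1/s\le\ln s$ gives $\lambda_t\le\ln(y_t/y_{t-1})$. These bounds sum to $\ln(y_T/y_1)\le\ln(1/\sigma_1)$.

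For the second claim, the numbers $c_t=1/y_t$ form a nonincreasing sequence of positive integers. For $t\ge2$ we have $\lambda_t=(c_{t-1}-c_t)/c_{t-1}\le H_{c_{t-1}}-H_{c_t}$. The total is therefore at most $1+H_{c_1}-H_{c_T}\le H_{c_1}$.
\end{proof}

\subsubsection*{Surplus Argument.}
We now show that each push phase is covered. The increase it causes in the total price of any feasible set is matched by the surplus it reveals in the executions that have already stopped.

\begin{lemma}\label{lem:surplus}
Suppose that every round uses an $\alpha$-certificate and that $\sum_t\lambda_t\le K$. Then, for every $S\in\F$,
\[
\E[\CS]\ \ge\ \frac1{\alpha K}\sum_{u=1}^T\Delta_u\,w^u(S).
\]
This remains true if~\eqref{eq:residual} holds only with ``$\ge$'' in place of ``$=$''.
\end{lemma}
\begin{proof}
Since $\sum_t\lambda_t\le K$, the auction stops in round $t$ with probability exactly $\lambda_t/K$. By (C1) and~\eqref{eq:residual}, its expected surplus in that event is at least
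\[
\sigma_t\sum_{i\in A_t}(v_i-p_i^t)\ \ge\ \sigma_t\sum_{u=t}^T\Delta_u\,w^u(A_u),
\]
where we used $A_u\subseteq A_t$ for $u\ge t$. Next, $\lambda_t\sigma_t=y_t-y_{t-1}$, because either $y_t=\sigma_t$ or both sides are zero. Summing over $t$ and exchanging the order of summation gives
\[
K\cdot\E[\CS]\ \ge\ \sum_{t=1}^T(y_t-y_{t-1})\sum_{u=t}^T\Delta_u\,w^u(A_u)\ =\ \sum_{u=1}^T\Delta_u\,y_u\,w^u(A_u).
\]
Finally, $y_u\ge\sigma_u$, so (C2) gives $y_u\,w^u(A_u)\ge w^u(S)/\alpha$.
\end{proof}

The main theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sigma_t=1/\chi(A_t)$ and $\sigma_1=1/\chi$, so Lemma~\ref{lem:budget} gives $\sum_t\lambda_t\le K$ in both cases of the theorem. Let $S^*$ be a feasible set of maximum welfare. By~\eqref{eq:residual} with $t=1$, we have $\sum_u\Delta_u w^u(S^*)=v(S^*)=\OPT$. Lemma~\ref{lem:surplus} with $\alpha=1$ now gives $\E[\CS]\ge\OPT/K$.
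\end{proof}

When a prior is available, we can average the guarantee over it and fix a realization of the random choices that does at least as well as the average. No independence is needed.

\begin{corollary}
For any downward-closed $\F$ and any joint distribution of values with $\E[\OPT]<\infty$, some deterministic clock auction has $\E[\CS]\ge\E[\OPT]/(1+\ln\chi)$.
\end{corollary}

\subsection{Lower Bounds}\label{sec:lower}

We now show that Theorem~\ref{thm:main} cannot be improved by leaving the class of clock auctions. By a \emph{truthful mechanism} we mean any possibly randomized mechanism that has nonnegative payments and is truthful in expectation. The proof uses independent priors and needs only Bayesian incentive compatibility. Part~(i) below is the standard exponential example (see~\cite{HR08,GH23}), which we include for comparison. The proofs for this subsection are in Appendix~\ref{app:lower}.

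\begin{theorem}\label{thm:lower}
The ratio of any truthful mechanism is at least:
\begin{itemize}
\item[(i)] $1+H_n-H_r$, if $\F$ consists of all sets of at most $r$ bidders, where $1\le r\le n$;
\item[(ii)] $H_\chi$, if $\F$ consists of the independent sets of a perfect graph;
\item[(iii)] $\ln\chi+\gamma$, if $\F$ is a matroid.
\end{itemize}
\end{theorem}

In part~(i) we have $\chi=n/r$, and the bound tends to $1+\ln\chi$ as $r\to\infty$ with $n/r$ fixed. Thus $1+\ln\chi$ is exactly the optimal guarantee for every rational $\chi\ge1$. Taking $r=1$ shows that the optimal guarantee for $n$ bidders lies in $[H_n,\,1+\ln n]$, an interval of length less than $1-\gamma<0.43$. In part~(ii), $\chi(A)$ is the clique number of the subgraph induced by $A$, so the second claim of Theorem~\ref{thm:main} matches the bound exactly.

For identical units, a single common clock is enough. In general it is not, and auctions with a common price do pay two logarithmic factors.

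\begin{theorem}\label{thm:uniform}
For infinitely many $n$, there are a partition matroid and a product distribution of values for which every clock auction that always charges its winners a common price has $\E[\CS]=O(1/\log^2n)\cdot\E[\OPT]$.
\end{theorem}

\subsection{The Polynomial-Time Auction}\label{sec:poly}

Computing $\chi(A)$ can be NP-hard. However, Lemmas~\ref{lem:budget} and~\ref{lem:surplus} allow approximate certificates, and they do not require the sequence $\sigma_t$ to be monotone. We can therefore use any approximation algorithm for welfare, with no monotonicity or incentive requirement. To discretize the prices we assume, as in~\cite{CGS22,GST25}, a public lower bound $v_{\min}>0$ on all positive values. Let $v_{\max}=\max\{v_{\min},v_1,\dots,v_n\}$, which the auction does not need to know. The proof of the next theorem is in Appendix~\ref{app:poly}.

\begin{theorem}\label{thm:poly}
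Suppose that we are given a deterministic polynomial-time $\alpha$-approximation algorithm for finding a maximum-weight set in $\F$. For every rational $\epsilon\in(0,1)$, there is a clock auction with discrete price offers such that, on every value profile,
\[
\E[\CS]\ \ge\ \frac{(1-\epsilon)^3}{\alpha(1+\ln n)}\cdot\OPT.
\]
Its expected running time is polynomial in the input size, $1/\epsilon$, and $\log(v_{\max}/v_{\min})$.
\end{theorem}

For example, for knapsack constraints and for intersections of two matroids we can take $\alpha$ arbitrarily close to $1$. The resulting polynomial-time auctions have ratio $(1+\epsilon)(1+\ln n)$ for any constant $\epsilon>0$.

\section{Clock Auctions with Bidder-Specific Guarantees}\label{sec:advice}

The guarantee of Theorem~\ref{thm:main} is governed by the most congested part of the market. It does not reflect that some bidders face little competition, or that the planner may have a good idea of who should win. In this section the planner supplies a lottery that serves each bidder $i$ with probability at least $a_i>0$. Running this lottery at price zero would guarantee a surplus of $\sum_ia_iv_i$. We show that, relative to any feasible set, the linear loss $1/a_i$ can be replaced by a logarithmic one.

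\begin{theorem}\label{thm:advice}
Let $\F$ be downward-closed and let $a\in(0,1]^N$ satisfy $\|a\|\le1$. On every value profile, Mechanism~\ref{mech:advice} achieves
\[
\E[\CS]\ \ge\ \frac12\,\max_{S\in\F}\ \sum_{i\in S}\frac{v_i}{L_i},\qquad\text{where }L_i=\max\{1,\ln(1/a_i)\}.
\]
\end{theorem}

The mechanism, called \textsc{WeightedCoverThenPush}, lets the service probabilities grow at different exponential rates. For $\theta\in[-1,1]$, define
\[
x_i(\theta)=\begin{cases}e^{-L_i}&\text{if }\theta\le0,\\ e^{-(1-\theta)L_i}&\text{if }\theta\ge0.\end{cases}
\]
Then $x(0)\le a$ and $x(1)=\mathbf 1$. The cover phase increases $\theta$ for as long as some lottery can serve the active bidders with probabilities $x(\theta)$. The push phase then raises prices along the constraint that has become binding, with the rate of bidder $i$ multiplied by $L_i$.

\begin{algorithm}[ht]
\KwIn{A feasibility constraint $\F$ and a vector $a$ with $\|a\|\le1$}
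$A\gets N$, $p\gets\mathbf 0$\;
Draw $Z$ uniformly from $(-1,1]$\;
\While{$A\ne\emptyset$}{
  $\theta\gets\max\{\theta'\in[0,1]:\ \|x(\theta')|_A\|\le1\}$ \tcp*{Cover}
  \If{$Z\le\theta$}{
    Draw a feasible $S\subseteq A$ that contains each $i\in A$ with probability at least $x_i(Z)$\;
    Reject $A\setminus S$ and \Return $S$, $p$\;
  }
  Choose $w$ as in Lemma~\ref{lem:binding}, by a fixed deterministic rule\;
  Raise every $p_i$ at rate $L_iw_i$ until some bidder exits \tcp*{Push}
  Remove the exiting bidders from $A$\;
}
\Return $\emptyset$, $p$\;
\caption{\textsc{WeightedCoverThenPush}}\label{mech:advice}
\end{algorithm}

The maximum that defines $\theta$ exists because $\|x(0)|_A\|\le\|a\|\le1$ and $\|\cdot\|$ is continuous. When $Z\le\theta$, the required lottery exists by monotonicity.

\subsubsection*{Probability Argument.}
We first bound the service probability that an active bidder has accumulated when the auction reaches $\theta$.

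\begin{lemma}\label{lem:integral}
For every bidder $i$ and every $\theta\in[0,1]$, we have $L_i\int_{-1}^{\theta}x_i(s)\,ds\ge x_i(\theta)$.
\end{lemma}
\begin{proof}
On $[0,1]$ we have $x_i'=L_ix_i$, so the left-hand side equals $L_ix_i(0)+x_i(\theta)-x_i(0)$. The claim follows from $L_i\ge1$.
\end{proof}

\subsubsection*{Surplus Argument.}
We next show that a covered direction for the prices always exists.

\begin{lemma}\label{lem:binding}
In every round there is a nonzero $w\ge0$, supported on $A$, such that $w(S)\le w\cdot x(\theta)$ for all $S\in\F$.
\end{lemma}
\begin{proof}
If $\theta=1$, take $w=\mathbf 1|_A$. If $\theta<1$, then continuity and the maximality of $\theta$ give $\|x(\theta)|_A\|=1$. Let $w$ attain the maximum in~\eqref{eq:lp} for $x(\theta)|_A$, and set its coordinates outside $A$ to zero. Then $w\cdot x(\theta)=1\ge w(S)$ for all $S\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
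Define the full run and $T,A_t,p^t,w^t,\Delta_t$ as in Section~\ref{sec:main}. Let $\theta_t$ be the value of $\theta$ in round $t$, and let $\theta_0=-1$. The sequence $\theta_t$ is nondecreasing because the active set shrinks. Hence the auction stops in round $t$ exactly when $\theta_{t-1}<Z\le\theta_t$. In place of~\eqref{eq:residual}, we now have
\begin{equation}\label{eq:residual2}
v_i-p_i^t=L_i\sum_{u=t}^T\Delta_uw_i^u\qquad\text{for all }i\in A_t.
\end{equation}
The right-hand side is zero for $i\notin A_t$. The density of $Z$ is $1/2$, so for any $S\in\F$,
\begin{align*}
2\,\E[\CS]
&\ge\sum_{t=1}^T\sum_{i\in N}\Big(\int_{\theta_{t-1}}^{\theta_t}x_i(s)\,ds\Big)\,L_i\sum_{u=t}^T\Delta_uw_i^u
=\sum_{u=1}^T\Delta_u\sum_{i\in N}w_i^u\,L_i\int_{-1}^{\theta_u}x_i(s)\,ds\\
&\ge\sum_{u=1}^T\Delta_u\;w^u\cdot x(\theta_u)
\ \ge\ \sum_{u=1}^T\Delta_u\,w^u(S)
\ =\ \sum_{i\in S}\frac{v_i}{L_i}.
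\end{align*}
The last three steps use Lemma~\ref{lem:integral}, Lemma~\ref{lem:binding}, and~\eqref{eq:residual2} with $t=1$, in that order.
\end{proof}

\paragraph{Implications for unreliable advice.}
Suppose that a predicted lottery serves each bidder $i$ with probability $\hat a_i$, which may be zero. Mixing it evenly with the lottery of Observation~\ref{obs:cert} shows that we may take $a_i=(\hat a_i+1/\chi)/2$. Each value is then discounted by at most
\[
2+2\ln\min\{1/\hat a_i,\ \chi\}.
\]
If the prediction gives every member of an optimal set probability at least $q$, the ratio is at most $2+2\ln(1/q)$. However poor the prediction is, the ratio is at most $2+2\ln\chi$.

\subsection{Lower Bound}

For a single item, Theorem~\ref{thm:advice} captures all achievable bidder-specific guarantees up to a constant factor.

\begin{theorem}
Let $\F$ consist of the sets of size at most one. Suppose that, for some weights $d_i\ge0$, a truthful mechanism guarantees $\E[\CS]\ge\max_id_iv_i$ on every value profile. Then there is a vector $a$ for which Mechanism~\ref{mech:advice} guarantees $\E[\CS]\ge\frac14\max_id_iv_i$.
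\end{theorem}
\begin{proof}
Order the bidders so that $d_1\ge\dots\ge d_n$. Fixing the values of bidders $j+1,\dots,n$ at zero gives a truthful mechanism for $j$ bidders with $\E[\CS]\ge d_j\OPT$. Theorem~\ref{thm:lower}(i) therefore gives $d_j\le1/H_j$. Now let $a_j=1/(2j^2)$. Then $\|a\|=\sum_ja_j\le1$ and $L_j=\max\{1,\ln2+2\ln j\}\le2H_j$. Hence $1/(2L_j)\ge d_j/4$, and Theorem~\ref{thm:advice} completes the proof.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Fix a nonempty set $A$ and let $\rk(A)=\max_{S\in\F}|S\cap A|$. Give the bidders in $A$ independent exponential values with mean $1$, and give all other bidders value $0$. For $i\in A$, let $\xi_i(s)$ and $U_i(s)$ be her probability of service and her expected utility when her value is $s$. Incentive compatibility implies $U_i(s)=U_i(0)+\int_0^s\xi_i(s')\,ds'$~\cite{Mye81}. Since payments are nonnegative, $U_i(0)\le0$, and so
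\[
\E[U_i(v_i)]\le\int_0^\infty\xi_i(s)e^{-s}\,ds=\Pr[i\text{ is served}].
\]
Bidders outside $A$ have nonpositive utility. Hence $\E[\CS]\le\rk(A)$, and the ratio is at least $\E[\OPT]/\rk(A)$.

\medskip\noindent\textbf{Part (i).}
Take $A=N$. The $j$-th largest value has expectation $H_n-H_{j-1}$. Summing over $j\le r$ gives $\E[\OPT]=r(1+H_n-H_r)$.

\medskip\noindent\textbf{Part (ii).}
The number $\chi$ lies between the clique number and the chromatic number of the graph, and these are equal. Take $A$ to be a clique of size $\chi$. Then $\rk(A)=1$ and $\E[\OPT]=H_\chi$.

\medskip\noindent\textbf{Part (iii).}
The convex hull of the independent sets of a matroid is $\{x\ge0: x(B)\le\rk(B)\text{ for all }B\}$~\cite{Edm71}. It follows that $\chi=\max_{B\ne\emptyset}|B|/\rk(B)$. Let $A$ attain this maximum. We use the differential inequality familiar from the analysis of continuous greedy~\cite{CCPV11}.

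Let $R$ contain each element of $A$ independently with probability $q$, and let $g(q)=\E[\rk(R)]$. The span of $R$ has rank $\rk(R)$, so it has at most $\chi\,\rk(R)$ elements. Therefore
\[
g'(q)=\sum_{i\in A}\E\big[\rk(R\cup\{i\})-\rk(R\setminus\{i\})\big]\ \ge\ \E\big[\,|A\setminus\mathrm{span}(R)|\,\big]\ \ge\ \chi\big(\rk(A)-g(q)\big).
\]
Together with $g(0)=0$, this gives $g(q)\ge\rk(A)(1-e^{-\chi q})$. By the optimality of the greedy algorithm, $\OPT=\int_0^\infty\rk(\{i:v_i>s\})\,ds$. Substituting $q=e^{-s}$, we obtain
\[
\frac{\E[\OPT]}{\rk(A)}\ \ge\ \int_0^1\frac{1-e^{-\chi q}}{q}\,dq\ =\ \ln\chi+\gamma+\int_\chi^\infty\frac{e^{-s}}{s}\,ds\ \ge\ \ln\chi+\gamma,
\]
where the equality is the standard identity for the exponential integral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

\begin{proof}
Fix an integer $L\ge1$. For each $s\in\{1,\dots,L\}$, create $4^s$ groups of $\lceil e^L\rceil$ bidders each, and say that these groups have \emph{scale} $c=4^{-s}$. A set is feasible if it contains at most one bidder from each group. Note that $L=\Theta(\log n)$. A bidder $i$ in a group of scale $c$ has value $c\cdot\min\{X_i/L,1\}^2$, where the $X_i$ are independent exponentials with mean $1$. Each group contains a bidder with $X_i\ge L$ with probability at least $1-1/e$, so $\E[\OPT]\ge(1-1/e)L$.

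Condition on the random choices of the auction and on all the responses it receives. This determines the winners and their common price $p$. Since the values are independent, the only information about a winner is that she stayed until price $p$. If $p\ge c$, her surplus is zero. Otherwise, let $h=L\sqrt{p/c}$. By memorylessness, $X_i$ is distributed as $h+X$ for an exponential $X$ with mean $1$. Her expected surplus is therefore at most
\[
\frac{c}{L^2}\,\E\big[(h+X)^2-h^2\big]=c\left(\frac{2\sqrt{p/c}}{L}+\frac2{L^2}\right).
\]
There are at most $1/c$ winners of scale $c$. The conditional expected surplus is thus at most
\[
\sum_{s\le L:\ 2^s\sqrt p<1}\left(\frac{2\cdot2^s\sqrt p}{L}+\frac{2}{L^2}\right)\le\frac4L+\frac2L=\frac6L.
\]
It follows that $\E[\CS]\le10\,\E[\OPT]/L^2$.
\end{proof}

\section{Missing Proof from Section~\ref{sec:poly}}\label{app:poly}

We first compute approximate certificates.

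\begin{lemma}\label{lem:mwu}
Under the assumptions of Theorem~\ref{thm:poly}, for any nonempty $A$ we can compute an $\alpha(1-\epsilon)^{-2}$-certificate with $\sigma\ge1/n$ in time polynomial in the input size and $1/\epsilon$.
\end{lemma}
\begin{proof}
Let $J=1+\lceil n\ln n/\epsilon^2\rceil$ and $\omega^1=\mathbf 1|_A$. For $j=1,\dots,J$, run the approximation algorithm with weights $\omega^j$ and intersect its output with $A$. Let $S_j$ be the heavier of this set and the heaviest singleton. Obtain $\omega^{j+1}$ by multiplying the weights in $S_j$ by $1-\epsilon$. Let $g_j=\omega^j(S_j)/\omega^j(A)$, let $j^*$ minimize $g_j$, and write $g=g_{j^*}$. Because of the singleton option, $g\ge1/n$.

We have $\omega^{j+1}(A)=(1-\epsilon g_j)\,\omega^j(A)$. So, if $i\in A$ belongs to $m_i$ of the sets $S_1,\dots,S_J$, then
\[
(1-\epsilon)^{m_i}\le\omega^{J+1}(A)\le n\,e^{-\epsilon Jg}.
\]
Take logarithms, and use $\ln\frac1{1-\epsilon}\le\frac\epsilon{1-\epsilon}$ and $\ln n\le\epsilon^2Jg$. This gives $m_i/J\ge(1-\epsilon)^2g$.

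Set $\sigma=\max\{(1-\epsilon)^2g,\,1/n\}$. Condition (C1) holds either for the uniform lottery over $S_1,\dots,S_J$ or for the uniform lottery over the singletons of $A$. Set $w=\omega^{j^*}$. For every $S\in\F$, the approximation guarantee gives
\[
w(S)\le\alpha\,w(S_{j^*})=\alpha g\,w(A)\le\alpha(1-\epsilon)^{-2}\sigma\,w(A),
\]
which is (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Run Mechanism~\ref{mech:main} with $K=1+\ln n$ and the certificates of Lemma~\ref{lem:mwu}, scaled so that $\max_iw_i=1$. Replace each push phase with a sequence of discrete steps. In each step, let $B$ be the largest number of the form $2^jv_{\min}$, with $j\ge0$ an integer, that does not exceed the highest price accepted so far. If there is no such number, let $B=v_{\min}$. Set $\delta=\epsilon B/n^2$ and offer $p_i+\delta w_i$ to each active bidder $i$, who accepts if this is at most her value. Call the step \emph{clean} if everybody accepts. The push phase ends with its first step that is not clean.

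We first bound the surplus, and may assume that $\OPT>0$. Then $B\le\max_iv_i\le\OPT$ throughout. In the full run, let $\Delta_t$ be the sum of $\delta$ over the clean steps of round $t$. Every increase in a clean step is accepted, so~\eqref{eq:residual} holds with ``$\ge$''.

On the other hand, $v_i$ is less than the price that bidder $i$ eventually declines. This price is the sum of her increases in the clean steps and in at most $n$ other steps, each of size at most $\epsilon\,\OPT/n^2$. Hence
\[
v_i\le\sum_{u=1}^T\Delta_uw_i^u+\frac{\epsilon\,\OPT}{n}.
\]
Summing over an optimal set $S^*$ gives $\sum_u\Delta_uw^u(S^*)\ge(1-\epsilon)\OPT$. Since $\sigma_1\ge1/n$, Lemma~\ref{lem:budget} gives $\sum_t\lambda_t\le K$. Lemma~\ref{lem:surplus}, with $\alpha(1-\epsilon)^{-2}$ in place of $\alpha$, yields the claimed bound.

It remains to bound the running time. The auction computes at most $n$ certificates. While $B$ is unchanged, all accepted prices are below $2B$, and each clean step increases their sum by at least $\epsilon B/n^2$. So there are $O(n^3/\epsilon)$ steps for each of the at most $1+\log_2(v_{\max}/v_{\min})$ values of $B$. All prices have polynomial bit length, since the nonzero rates are powers of $1-\epsilon$ with exponent at most $J$. The digits of $Z$ are generated only as needed for the at most $n$ stopping tests, which takes expected polynomial time.
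\end{proof}

\end{document}
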